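# Sharp Bounds in the Linear Theory of Multi-Winner Voting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia (2025) showed that many multi-winner rules and proportionality axioms are linear mappings: their output is determined by the position of the profile's histogram relative to $K$ hyperplanes. His bounds on the Natarajan dimension of this class can be exponentially far apart. We determine the dimension asymptotically, including the leading constant. With $d\ge3$ preference types and at least two decisions, it equals
$$\Big(1+O\big(\tfrac1{\log K}\big)\Big)\Big(\sum_{s=0}^{d-1}\binom Ks2^s+Kd\log_2(K\log_2K)\Big),$$
uniformly in $d$ and the decision space. We also determine the sample complexity up to an absolute constant.

We then sharpen Xia's theorem on core stability under independent approvals. With $n$ voters and $m$ alternatives, a committee of $k$ alternatives with the highest approval probabilities lies outside the core with probability at most $2m\exp(-n/(ek))$. The resulting threshold of $ek\ln m$ voters is sharp. The same probability bound holds for the committee elected by approval voting.

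## 1 Introduction

A multi-winner election chooses $k$ of $m$ alternatives from the preferences of $n$ voters. Rules for this task are usually compared through proportionality axioms, such as justified representation (JR) and core stability [2].

Xia [22] observed that many of these rules and axioms share one form. They evaluate finitely many linear functions of the vote counts and decide according to the signs. Thiele methods, JR and the core are all *linear mappings* in this sense. He used the observation to bound the number of examples needed to learn a rule or an axiom, and to prove that certain committees are likely to be core-stable in random elections.

Both results leave large quantitative gaps. The learning bounds differ by factors that grow with the numbers of hyperplanes and decisions. The likelihood bound fixes $m$, $k$ and the distribution, so it does not say how large an electorate must be. How many examples, and how many voters, are really needed?

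### 1.1 Our contributions

Let $d$ be the number of preference types and $\mathcal D$ the decision space. Throughout, $\log$ has base 2 and
$$\Phi_r(K)=\sum_{s=0}^{r}\binom Ks2^s,\qquad \Phi=\Phi_{d-1}(K),\qquad \Lambda=\Phi+Kd\log(K\log K).$$

**Contribution 1: Learning.** Our main result, Theorem 1, shows that the Natarajan dimension of linear mappings is $(1+O(1/\log K))\Lambda$. This closes the gap in [22, Theorem 6]. The main step is a construction on two-voter profiles that stores $\log K+\log\log K-O(1)$ arbitrary labels per hyperplane coefficient, matching the counting bound. Theorem 2 gives the optimal sample complexity, which does not depend on $\mathcal D$.

**Contribution 2: Likelihood Analysis.** Theorem 3 makes the core theorem [22, Theorem 16] uniform in all parameters and allows voters to have different distributions. Theorem 4 shows that its constant $e$ is optimal. Theorem 5 extends the bound to approval voting, which needs no knowledge of the distribution.

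| Quantity | Xia [22] | This paper |
|---|---|---|
| Dimension, upper bound | $4Kd\log(12K)+2\cdot3^K\log\lvert\mathcal D\rvert$ | $(1+O(1/\log K))\Lambda$ |
| Dimension, lower bound | $\frac14(Kd+\Phi)$, as corrected in Section 3 | $(1-O(1/\log K))\Lambda$ |
| Probability that a top committee is not in the core | $\exp(-\Omega(n))$ for fixed $m,k,\vec p$ | at most $2m\exp(-n/(ek))$ |

### 1.2 Related work and discussions

**Learning voting rules.** PAC learning of particular families of rules was studied by Procaccia et al. [18] and by Caragiannis and Fehrs [7]. We know of no improvement on [22] for general linear mappings.

**Functions of halfspaces.** Wang and Scott [21] bound the VC dimension of Boolean functions of $K$ halfspaces in $\mathbb R^r$ by
$$8\Big(K(r+1)(2+\lceil\log K\rceil)+\sum_{s\le r}\binom Ks\Big).$$
Lower bounds of order $rK\log K$ are known for threshold networks [19], for unions in abstract set systems [10], and for unions of halfspaces when $r\ge4$ [9]. The order of magnitude $\Theta(\Lambda)$ is therefore within reach of known methods, and our upper bound uses the classical counting argument [4]. The new part is a lower bound with the same leading constant.

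Parity is a natural function to try. Replica calculations in statistical physics predict that parity machines attain the corresponding counting bound on random data [3, 16]; see also [17]. We need a rigorous statement about every labeling. Our proof combines a second-moment argument in the style of Erdős and Rényi [12] with the doubling argument for covering codes [8].

**Likelihood of proportionality.** Becker, Greger and Peters [5] recently proved that the core is always non-empty. This supersedes the existence consequence of Xia's theorem, but it does not decide whether a given committee is stable. Elkind et al. [11] and Han et al. [13] study JR and average JR under Impartial Culture. Kehne [15] asks how many sampled ballots are needed to satisfy JR for an arbitrary underlying population. Here, as in [22], the random ballots are the electorate itself.

## 2 Preliminaries

**Linear mappings.** Let $\mathcal E$ be a set of $d$ preference types. A profile $P$ is a non-empty finite sequence of types, and $\mathrm{Hist}(P)\in\mathbb Z_{\ge0}^d$ counts their occurrences. The class $\mathcal F=\mathcal F_{(\mathcal E,\mathcal D,K)}$ consists of the mappings
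$$f(P)=g\big(\mathrm{sign}(h_1\cdot\mathrm{Hist}(P)),\dots,\mathrm{sign}(h_K\cdot\mathrm{Hist}(P))\big),$$
where $h_1,\dots,h_K\in\mathbb R^d$ and $g:\{-1,0,1\}^K\to\mathcal D$.

We use Buck's count of the faces of an arrangement [6]. Any $K$ affine functions on $\mathbb R^r$ realize at most $\Phi_r(K)$ sign vectors, with equality when they define hyperplanes in general position.

**Dimensions.** Profiles $P_1,\dots,P_N$ are *shattered* if there are decisions $D_i^0\ne D_i^1$ such that, for each $b\in\{0,1\}^N$, some $f\in\mathcal F$ has $f(P_i)=D_i^{b_i}$ for all $i$. The Natarajan dimension $\mathrm{Ndim}(\mathcal F)$ is the largest such $N$.

The graph dimension $\mathrm{Gdim}(\mathcal F)$ is the largest $N$ for which there are pairs $(P_i,D_i)$ such that $(\mathbf 1[f(P_i)=D_i])_{i\le N}$ takes all $2^N$ values. Clearly $\mathrm{Ndim}\le\mathrm{Gdim}$.

**Proportionality axioms.** An approval ballot is a set $A\subseteq[m]$. Let $W$ be a committee of size $k$. A non-empty set $T\subseteq[m]$ *blocks* $W$ if at least $|T|n/k$ ballots satisfy $|A\cap T|>|A\cap W|$. This requires $|T|\le k$. The unblocked committees form $\mathrm{CORE}(P)$.

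A committee *fails JR* if at least $n/k$ voters approve a common alternative and approve no member of the committee. Such a committee is outside the core.

**Independent approvals.** For $\vec p\in[0,1]^m$, a ballot drawn from $\pi_{\vec p}$ contains each $i$ independently with probability $p_i$. When all $p_i=p$, this is Impartial Culture, $\mathrm{IC}_p$. We write $W\in\top_k(\vec p)$ if $|W|=k$ and $p_i\ge p_j$ for all $i\in W$ and $j\notin W$.

## 3 Learning: Exact Asymptotics for Linear Mappings

**Theorem 1 (Dimension of linear mappings).** *For all $d\ge3$, $K\ge2$ and $|\mathcal D|\ge2$, both $\mathrm{Ndim}(\mathcal F)$ and $\mathrm{Gdim}(\mathcal F)$ are $\Theta(\Lambda)$. Moreover,*
$$\mathrm{Ndim}(\mathcal F)=\big(1+O(1/\log K)\big)\Lambda .$$
*All implied constants are absolute.*

The term $\Phi$ is the cost of learning $g$, and the other term is the cost of learning the hyperplanes. Asymptotically, the two costs add.

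For fixed $d\ge3$, the dimension is asymptotic to $(2K)^{d-1}/(d-1)!$, whereas the upper bound in [22] is exponential in $K$. This case also calls for a small correction. The lower bound stated in [22] contains $\Phi_d(K)$, which has order $K^d$. Since the hyperplanes pass through the origin, the right count is $\Phi_{d-1}(K)$.

The lower bound rests on the following lemma. For real vectors $x,y$ of equal length, let $\chi(x,y)=|\{t:x_t>y_t\}|\bmod 2$.

**Lemma 1 (Parities of comparisons).** *Let $K$ be sufficiently large and let $M=\lfloor K(\log(K\log K)-4)\rfloor$. There are $y^1,\dots,y^M\in\mathbb R^K$ such that every vector in $\mathbb F_2^M$ equals*
$$c(x)=\big(\chi(x,y^1),\dots,\chi(x,y^M)\big)$$
*for some $x\in\mathbb R^K$ with $x_t\ne y_t^j$ for all $t,j$.*

*Proof.* Put $\ell=\lceil\log(M(M+1))\rceil$ and $L=K-\ell$. We use $L$ random coordinates to reach a $1/(M+1)$ fraction of $\mathbb F_2^M$, and $\ell$ further coordinates to reach the rest. We need an estimate that is proved in Appendix A.

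**Claim 1.** *For sufficiently large $K$ and every integer $0\le s\le M$, we have $\binom Ms\le(1+s/2)^L$.*

**Random coordinates.** Independently and uniformly, draw $y^1,\dots,y^M$ from $[0,2]^L$ and $x,x'$ from $[0,1]^L$. Given $x$ and $x'$, the number $y_t^j$ falls between $x_t$ and $x'_t$ with probability $|x_t-x'_t|/2$. So the events $\chi(x,y^j)=\chi(x',y^j)$ are conditionally independent, each with probability
$$\tfrac12\Big(1+\prod_{t\le L}(1-|x_t-x'_t|)\Big).$$
The variable $|x_t-x'_t|$ has density $2(1-u)$ on $[0,1]$, so $\mathbb E(1-|x_t-x'_t|)^s=2/(s+2)$. Expanding the $M$-th power and applying Claim 1 gives
$$\Pr\big(c(x)=c(x')\big)=2^{-M}\sum_{s=0}^M\binom Ms\Big(\frac2{s+2}\Big)^L\le(M+1)2^{-M}.$$
Fix $y^1,\dots,y^M$ for which this bound holds conditionally. By Cauchy–Schwarz, a distribution on $R$ values has collision probability at least $1/R$. Hence $c$ takes at least $2^M/(M+1)$ values.

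**Doubling.** Suppose the current range $S$ of $c$ misses a fraction $\rho$ of $\mathbb F_2^M$. For uniformly random $z\in\mathbb F_2^M$, the set $S\cup(S+z)$ misses a fraction $\rho^2$ in expectation. Fix a $z$ that does at least this well.

Append a coordinate to each $y^j$, equal to $1$ if $z_j=1$ and to $3$ otherwise. Setting the new coordinate of $x$ to $0$ leaves $c(x)$ unchanged, and setting it to $2$ adds $z$. So the new range contains $S\cup(S+z)$.

After $\ell$ such steps, the missing fraction is at most
$$\Big(1-\frac1{M+1}\Big)^{2^\ell}\le e^{-M}<2^{-M}.$$
Thus $c$ is onto. Finally, decreasing each $x_t$ slightly removes all ties without changing $c(x)$. ∎

*Proof of Theorem 1.* **Upper bound.** The $d$ one-voter profiles are shattered by a single hyperplane, so both dimensions are at least $d$. Fix profiles $P_1,\dots,P_N$ with $N\ge d$.

A choice of hyperplanes gives an $N\times K$ table of signs. Column $t$ is a sign vector of $N$ linear functions of $h_t\in\mathbb R^d$. The number of tables is therefore at most
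$$\Phi_d(N)^K\le(2eN/d)^{Kd}.$$
Since $\log(2ez)\le3z$ for all $z>0$, taking $z=N/(Kd\lambda)$ gives
$$Kd\log(2eN/d)\le Kd\log(K\lambda)+3N/\lambda\qquad\text{for every }\lambda>0.\tag{1}$$

Normalizing histograms to have sum 1 preserves signs and places them in an affine space of dimension $d-1$. So each table has at most $\Phi$ distinct rows. Group the profiles by their rows. All profiles in a group receive the same decision.

Suppose the profiles are shattered. For a mapping used in the shattering, the decision on a group is $D_i^0$ or $D_i^1$, where $P_i$ is the group's first member. Each table thus accounts for at most $2^\Phi$ of the $2^N$ labelings. By (1),
$$(1-3/\lambda)N\le\Phi+Kd\log(K\lambda).$$
Taking $\lambda=\log K$ gives $\mathrm{Ndim}(\mathcal F)\le\Lambda/(1-3/\log K)$ for $K>8$.

For the graph dimension, a group of $j$ profiles admits at most $j+1\le2^{1+j/2}$ agreement patterns. Each table then accounts for at most $2^{\Phi+N/2}$ patterns. Taking $\lambda=12$ in (1) gives, for every $K\ge2$,
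$$\mathrm{Ndim}(\mathcal F)\le\mathrm{Gdim}(\mathcal F)\le4\big(\Phi+Kd\log(12K)\big)=O(\Lambda).$$

**Lower bound.** We use only two decisions, called $0$ and $1$.

First, $\mathrm{Ndim}(\mathcal F)\ge\Phi$, by the face-labeling argument of [22]. Take $K$ rational hyperplanes in general position in $\mathbb R^{d-1}$ and a rational point in each of the $\Phi$ faces. Translate everything by an integer vector so that the points are positive. Append a coordinate $1$ to each point, clear denominators, and homogenize the hyperplanes. This gives $\Phi$ histograms with distinct sign vectors, which $g$ can label freely.

If $K$ is bounded by a constant, then $\mathrm{Ndim}(\mathcal F)\ge\max(\Phi,d)=\Omega(\Lambda)$, and all the assertions follow. So let $K$ be sufficiently large.

*Case $3\le d<K^2$.* We have $\Phi\ge4\binom K2$ for $d\in\{3,4\}$, and $\Phi\ge16\binom K4$ for $d\ge5$. Either way, $Kd\log(K\log K)\le\Phi/\log K$. Hence
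$$\mathrm{Ndim}(\mathcal F)\ge\Phi\ge(1-1/\log K)\Lambda.$$

*Case $d\ge K^2$.* Here $\Phi=3^K$. Take $M$ and $y^1,\dots,y^M$ from Lemma 1, and put $J=d-K-1-M$. Name the types
$$w_0,\dots,w_K,\qquad u_1,\dots,u_M,\qquad v_1,\dots,v_J.$$
We shatter the following two families together.

- For each $\sigma\in\{-1,0,1\}^K$ with at least one zero, $Q_\sigma$ has one voter of type $w_0$ and $1+\sigma_t$ voters of type $w_t$ for each $t\in[K]$.
- For $i\in[J]$ and $j\in[M]$, $P_{ij}$ has two voters, of types $v_i$ and $u_j$.

Fix any binary labeling of these profiles. For each $i$, Lemma 1 gives a vector $x^i$, without ties, such that $\chi(x^i,y^j)$ is the label of $P_{ij}$ for every $j$. For $t\in[K]$, define
$$h_t(w_0)=-1,\quad h_t(w_s)=\mathbf 1[s=t]\ \ (s\ge1),\quad h_t(u_j)=-y_t^j,\quad h_t(v_i)=x_t^i.$$
The sign vector of $Q_\sigma$ is $\sigma$. The sign vector of $P_{ij}$ is $(\mathrm{sign}(x_t^i-y_t^j))_t$, which has no zero.

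Let $g(\sigma)$ be the label of $Q_\sigma$ if $\sigma$ has a zero, and the parity of the number of positive entries otherwise. This realizes the labeling, so
$$\mathrm{Ndim}(\mathcal F)\ge3^K-2^K+MJ.$$
Now $M=(1-O(1/\log K))K\log(K\log K)$ and $J=(1-O(\log K/K))d$. The right side is therefore at least $(1-O(1/\log K))\Lambda$. ∎

**Discussions.** If $g$ is fixed to be parity, the factor $2^\Phi$ disappears from the upper bound, and the profiles $P_{ij}$ are still shattered. So for $d\ge K^2$, parities of $K$ homogeneous halfspaces in $\mathbb R^d$ have VC dimension $Kd(\log K+\log\log K+O(1))$.

The bound on the graph dimension removes all dependence on $\mathcal D$ from the sample complexity. In the next theorem, the learner may output a mapping outside $\mathcal F$.

**Theorem 2 (Sample complexity).** *Let $d\ge3$, $K\ge2$ and $|\mathcal D|\ge2$, and let $\epsilon,\delta$ be below a suitable absolute constant. The number of examples needed to learn $\mathcal F$ to error $\epsilon$ with confidence $1-\delta$ is*
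$$\Theta\Big(\frac{\Lambda+\log(1/\delta)}{\epsilon}\Big).$$

*Proof.* Asilis, Høgsgaard and Velegkas [1] prove that a class of graph dimension $G$ can be learned in the realizable setting from $O((G+\log(1/\delta))/\epsilon)$ examples. By Theorem 1, $G=O(\Lambda)$.

Conversely, restrict the target to two decisions. By Theorem 1, this binary class has VC dimension $V=\Omega(\Lambda)$. Learning it requires $\Omega((V+\log(1/\delta))/\epsilon)$ examples [20, Theorem 6.8], and predicting a third decision never helps. ∎

## 4 Analysis: Likelihood of Core Stability

### 4.1 Likelihood for top committees

**Theorem 3 (Uniform core stability).** *Let $1\le k\le m$ and $n\ge1$. Suppose the ballots are independent, ballot $j$ is drawn from $\pi_{\vec p^{\,j}}$, and $W\in\top_k(\vec p^{\,j})$ for every $j$. Then*
$$\Pr\big(W\notin\mathrm{CORE}(P)\big)\le2m\exp\Big(-\frac n{ek}\Big).$$
*In particular, for $P\sim(\pi_{\vec p})^n$,*
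$$\Pr\big(\top_k(\vec p)\not\subseteq\mathrm{CORE}(P)\big)\le2m\,|\top_k(\vec p)|\exp\Big(-\frac n{ek}\Big).$$

Xia shows that one voter prefers $T$ to $W$ with probability less than $|T|/k$, by reducing to a comparison of two binomials. We keep his reduction and prove a stronger comparison. For $0<\theta\le1$, define
$$\omega(\theta)=\sup_{x\ge1}\frac{x^\theta-1}{x}=\theta(1-\theta)^{(1-\theta)/\theta},$$
with $\omega(1)=1$. For $\theta<1$, the supremum is attained at $x=(1-\theta)^{-1/\theta}$.

**Lemma 2 (One voter).** *Let $W\in\top_k(\vec p)$, $1\le|T|\le k$, $\theta=|T|/k$ and $\omega=\omega(\theta)$. Then*
$$\Pr_{A\sim\pi_{\vec p}}\big(|A\cap T|>|A\cap W|\big)\le\frac{\omega}{1+\omega}.$$

*Proof.* Let $a=|W\setminus T|$ and $b=|T\setminus W|$. If $b=0$, the probability is zero. Otherwise $1\le b\le a$ and $b/a\le\theta$.

Put $p=\min_{i\in W}p_i$. Lowering the approval probabilities in $W\setminus T$ to $p$, and raising those in $T\setminus W$ to $p$, can only make the event more likely. So it suffices to bound $\Pr(X>Y)$ for independent $X\sim\mathrm{Bin}(b,p)$ and $Y\sim\mathrm{Bin}(a,p)$. This probability is zero if $p\in\{0,1\}$. Assume $0<p<1$ and let $z=p/(1-p)$.

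We split according to $\min(X,Y)$. Fix an integer $0\le y<b$ and let $\gamma=\Pr(X=Y=y)$. Let $U$ be the minimum of $y$ independent uniform variables on $[0,1]$, with $U=1$ if $y=0$. Then $\mathbb E U^j=1/\binom{y+j}j$, so
$$\binom a{y+j}=\binom ay\binom{a-y}j\,\mathbb E U^j,$$
and likewise with $b$ in place of $a$. Multiplying by $z^j$ and summing over $j$ gives
$$\Pr(X=y\le Y)=\gamma\,\mathbb E(1+zU)^{a-y},\qquad \Pr(Y=y<X)=\gamma\,\mathbb E\big[(1+zU)^{b-y}-1\big].$$
Set $x=(1+zU)^{a-y}\ge1$. Since $(b-y)/(a-y)\le\theta$, we have pointwise
$$(1+zU)^{b-y}-1\le x^\theta-1\le\omega x.$$
Thus $\Pr(Y=y<X)\le\omega\Pr(X=y\le Y)$. Summing over $y$ gives $\Pr(X>Y)\le\omega\Pr(X\le Y)$, which is the required bound. ∎

*Proof of Theorem 3.* **One deviation.** Fix $T$, $\theta$ and $\omega$ as in Lemma 2. Let $\xi_j$ indicate that ballot $A_j$ satisfies $|A_j\cap T|>|A_j\cap W|$. We use independence only through the inequality
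$$\mathbb E\prod_j\phi(\xi_j)\le\prod_j\mathbb E\,\phi(\xi_j)\qquad\text{for nonnegative nondecreasing }\phi.\tag{2}$$

If $\theta<1$, let $x>1$ attain the supremum defining $\omega$, so that $1+\omega x=x^\theta$. By Lemma 2,
$$\mathbb E\,x^{\xi_j}\le\frac{1+\omega x}{1+\omega}=\frac{x^\theta}{1+\omega}.$$
Markov's inequality and (2) give
$$\Pr(T\text{ blocks }W)=\Pr\Big(\sum_j\xi_j\ge\theta n\Big)\le(1+\omega)^{-n}.$$
If $\theta=1$, the same bound follows from (2) with $\phi(\xi)=\xi$.

Next,
$$\ln\frac\omega\theta=-1+\sum_{i\ge1}\frac{\theta^i}{i(i+1)}\ge-1+\frac\theta e.$$
Hence $\omega\ge(\theta/e)\,e^{\theta/e}\ge e^{\theta/e}-1$. It follows that $T$ blocks $W$ with probability at most $\exp(-|T|n/(ek))$.

**All deviations.** Let $\mu=m\exp(-n/(ek))$. We may assume $\mu\le1$, since the bound is trivial otherwise. Then
$$\Pr\big(W\notin\mathrm{CORE}(P)\big)\le\sum_{t=1}^k\binom mt e^{-tn/(ek)}\le e^\mu-1\le2\mu.$$
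A union bound over $\top_k(\vec p)$ proves the second statement. ∎

The next theorem shows that the number of voters required by Theorem 3 is optimal. For one committee this includes the constant, and for all top committees it holds up to a constant factor.

**Theorem 4 (Thresholds).** *Let $k\to\infty$ with $m=m(k)\ge2k$, and let the ballots be i.i.d.*

1. *Let $n=\lceil ck\ln m\rceil$ for a constant $c>0$. If $c>e$, any prescribed $W\in\top_k(\vec p)$ is in the core with probability $1-o(1)$, uniformly in $\vec p$. If $c<e$, then under $\mathrm{IC}_{1/k}$ any prescribed committee fails JR with probability $1-o(1)$.*
2. *If $n\ge7k^2\ln(m/k)$, then $\top_k(\vec p)\subseteq\mathrm{CORE}(P)$ with probability $1-o(1)$, uniformly in $\vec p$. If $n=\lceil\frac15k^2\ln(m/k)\rceil$, then under $\mathrm{IC}_{2/k}$ some committee fails JR with probability $1-o(1)$.*

Recall that every committee is a top committee under Impartial Culture.

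*Proof.* Both positive statements follow from Theorem 3. For the second, note that
$$\ln\Big(2m\binom mk\Big)\le\Big(1+\frac1{\ln2}+o(1)\Big)k\ln\frac mk,$$
and that $e(1+1/\ln2)<7$. For the negative statements, put $s=\lceil n/k\rceil$, which tends to infinity in both parts.

**Part 1.** Fix $W$, and let $u$ be the number of voters who approve no member of $W$. Then $u\sim\mathrm{Bin}(n,(1-1/k)^k)$, so $u=(1/e+o(1))n$ with probability $1-o(1)$. Condition on such a set of voters. Both $u/k$ and $(u-s)/k$ are $(1/e+o(1))s$.

By Stirling's formula, an alternative outside $W$ is approved by exactly $s$ of these voters with probability at least
$$\frac{((u-s)/k)^s}{s!}\Big(1-\frac1k\Big)^u=e^{-(1/e+o(1))s}=m^{-c/e+o(1)}.$$
These events are independent over the $m-k\ge m/2$ outside alternatives. Since $c<e$, one of them occurs with probability $1-o(1)$, and then $W$ fails JR.

**Part 2.** Alternative 1 has $\mathrm{Bin}(n,2/k)$ supporters, hence at least $s$ with probability $1-o(1)$. Condition on its supporters and take the first $s$. Each other alternative is independently rejected by all of them with probability
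$$(1-2/k)^s=(m/k)^{-2/5+o(1)}\ge\sqrt{k/m}.$$
The number of such alternatives is binomial with mean at least $(m-1)\sqrt{k/m}\ge\sqrt2\,k-1$. By Chebyshev's inequality, there are at least $k$ of them with probability $1-o(1)$. Any $k$ of them form a committee that fails JR. ∎

### 4.2 Likelihood for approval voting

Approval voting is the Thiele method that elects the $k$ alternatives with the most approvals. Let $\mathrm{AV}(P)$ be its outcome when ties are broken by a fixed order. This committee depends on the ballots, so Theorem 3 does not apply to it directly.

**Theorem 5 (Approval voting).** *For all $1\le k\le m$, $n\ge1$ and $\vec p\in[0,1]^m$,*
$$\Pr_{P\sim(\pi_{\vec p})^n}\big(\mathrm{AV}(P)\notin\mathrm{CORE}(P)\big)\le2m\exp\Big(-\frac n{ek}\Big).$$

*Proof.* Condition on the approval counts $n_1,\dots,n_m$. These determine $W=\mathrm{AV}(P)$. The supporter sets of the alternatives are now independent, uniformly random sets of the given sizes. So each ballot has law $\pi_{\hat p}$, where $\hat p_i=n_i/n$, and $W\in\top_k(\hat p)$. Lemma 2 therefore applies to each ballot, and it remains to verify (2).

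We use three facts about negative association [14]:

- A uniformly random permutation of a fixed vector is negatively associated.
- A union of independent negatively associated families is negatively associated.
- For nonnegative nondecreasing functions of disjoint subfamilies of such a family, the expected product is at most the product of the expectations.

Fix $T$. Let $Z_{ij}=\mathbf 1[i\in A_j]$ for $i\in T\setminus W$, and let $Z_{ij}=\mathbf 1[i\notin A_j]$ for $i\in W\setminus T$. By the first two facts, these variables are negatively associated. Moreover,
$$\xi_j=\mathbf 1\Big[\sum_iZ_{ij}>|W\setminus T|\Big]$$
is a nondecreasing function of voter $j$'s variables. The third fact gives (2). The proof of Theorem 3 now yields the bound conditionally on the counts, and averaging completes the proof. ∎

**Discussions.** No bound of this kind holds for all Thiele methods. Let $2\le k<m$, $p_1=p_m=1$, and $p_i=0$ otherwise. For every $n$, the committee $\{1,\dots,k\}$ is a Chamberlin–Courant winner, and $\{1,m\}$ blocks it. By continuity, for each $n$ the same happens with probability close to 1 for some $\vec p\in(0,1)^m$.

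## 5 Future Work

Theorem 1 identifies the leading constant as $K\to\infty$. For a fixed number of hyperplanes, it gives the dimension only up to a constant factor. Theorem 2 counts examples and makes no claim about running time.

On the likelihood side, Theorem 4 concerns top committees, and we do not know the optimal constant for approval voting. We also leave open whether proportional approval voting is core-stable with high probability once $n\ge Ck\log m$, uniformly in $\vec p$.

## A Materials for Section 3

### A.1 Proof of Claim 1

We have $M=\Theta(K\log K)$ and $L=K-O(\log K)$. For sufficiently large $K$, it follows from the definitions that $M\ge K\log K\ge16$, that $L\ge8\sqrt M$, and that
$$L\log(M/8)\ge K\big(\log(K\log K)-3\big)-O(\log^2K)\ge M.\tag{3}$$

The claim is trivial for $s=0$. For $s\ge M/4$, inequality (3) gives
$$(1+s/2)^L\ge(M/8)^L\ge2^M\ge\binom Ms.$$

Now let $1\le s\le M/4$. Since $\log(ez)\le2\sqrt z$ for all $z>0$,
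$$\log\binom Ms\le s\log(eM/s)\le2\sqrt{sM}.$$
If $s\le4$, the right side is at most $4\sqrt M\le L/2\le L\log(1+s/2)$.

If $4\le s\le M/4$, consider the concave function $\psi(u)=L\log(u^2/2)-2u\sqrt M$. We have $\psi(2)=L-4\sqrt M\ge0$, and $\psi(\sqrt M/2)\ge0$ by (3). Therefore $\psi(\sqrt s)\ge0$, which gives
$$2\sqrt{sM}\le L\log(s/2)\le L\log(1+s/2).\qquad∎$$
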